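\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oqm}[1]{\mathcal{O}_q(M_{#1}(K))}
\newcommand{\st}{\mathrm{st}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof that generalised quantum\\ determinantal rings are maximal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lenagan and Rigal proved that every generalised quantum determinantal ring is a
maximal order. We give a short proof of their theorem, for any field and any
nonzero parameter $q$. Writing the generic quantum matrix as a product of two
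echelon matrices gives each nonzero element of the ring a leading exponent.
These exponents are the lattice points of a cone, and the theorem follows by
cancelling leading terms.
\end{abstract}

\section{Introduction}

Fix a field $K$, a nonzero scalar $q\in K$ and positive integers $m,n$. Each
quantum minor $\gamma$ in the quantum matrix algebra $\oqm{mn}$ determines a
factor algebra $\oqm{mn}_\gamma$, called a generalised quantum determinantal
ring. For $q=1$ these rings are integrally closed domains \cite{bv}, and the
corresponding property for arbitrary $q$ is that of being a maximal order.

Lenagan and Rigal established this property for quantum determinantal rings in
\cite{lr-max,lr-qsch}, and for every $\gamma$ in \cite{lr-gen}. In
\cite{lr-gen} they work out commutation relations for a family of quantum minors
and compare Gelfand--Kirillov dimensions, in order to identify a localisation of
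$\oqm{mn}_\gamma$ with a localised iterated Ore extension. They then apply
results on maximal orders under Ore extension and localisation, and return to
$\oqm{mn}_\gamma$ through a criterion for quantum algebras with a straightening
law. The proof given here needs none of these steps. It uses the monomial basis
of quantum matrices, the formula for the coproduct of a quantum minor, and one
classical count of tableaux. The maximal order property is checked directly
from its definition.

The ideas come from several places. Factorising the generic matrix is a
classical device \cite[Section 7]{bv}, and Goodearl and Lenagan \cite{gl} used
its quantum version to show that quantum determinantal rings are domains. For
commutative determinantal rings, Bruns, R\"omer and Wiebe \cite[Section 3]{brw}
computed the leading monomials that arise from this factorisation and showed
that they form a normal semigroup. Miyazaki \cite[Section 2.2]{miy} treated the
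case in which one factor is in echelon form. Sections \ref{sec-leading} and
\ref{sec-standard} adapt their computation to arbitrary $q$ and $\gamma$. The
closest noncommutative work is that of Rigal and Zadunaisky, who degenerate
quantum Richardson and Schubert varieties to twisted semigroup algebras
\cite{rz-rich,rz-flag}, and show that such an algebra is a maximal order exactly
when its affine semigroup is normal \cite{rz-twist}. Our final argument is a
direct substitute for combining that result with the lifting of the maximal
order property from an associated graded ring (see \cite[Section 5.1]{mcr}).

\section{Basic definitions}\label{sec-basic}

The $K$-algebra $\oqm{mn}$ has generators $x_{ij}$, for $1\le i\le m$ and
$1\le j\le n$. Its defining relations, for $i<k$ and $j<l$, are
\[
\begin{array}{ll}
x_{ij}x_{il}=qx_{il}x_{ij},\qquad & x_{ij}x_{kj}=qx_{kj}x_{ij},\\[2pt]
x_{il}x_{kj}=x_{kj}x_{il}, & x_{ij}x_{kl}-x_{kl}x_{ij}=(q-q^{-1})x_{il}x_{kj},
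\end{array}
\]
the first two holding in every row and in every column, respectively. It is
graded with each $x_{ij}$ in degree one. For row and column sets
$I=\{i_1<\dots<i_s\}$ and $J=\{j_1<\dots<j_s\}$, the \emph{quantum minor}
$[I\mid J]$, of \emph{size} $s$, is
\[
[I\mid J]=\sum_{\sigma\in S_s}(-q)^{l(\sigma)}
x_{i_1j_{\sigma(1)}}\cdots x_{i_sj_{\sigma(s)}}.
\]
Write $\Pi$ for the set of quantum minors of positive size. If $[I'\mid J']$ has
size $s'$, then $[I\mid J]\le_\st[I'\mid J']$ means that $s\ge s'$ and that
$i_k\le i'_k$ and $j_k\le j'_k$ for $1\le k\le s'$. A \emph{standard monomial}
is a product $\alpha_1\cdots\alpha_r$ along a chain
$\alpha_1\le_\st\dots\le_\st\alpha_r$ in $\Pi$. The empty chain gives $1$.

\begin{definition}
For $\gamma\in\Pi$, the \emph{generalised quantum determinantal ring}
$\oqm{mn}_\gamma$ is the factor of $\oqm{mn}$ by the ideal $I_\gamma$ generated
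by all $\alpha\in\Pi$ with $\alpha\not\ge_\st\gamma$.
\end{definition}

\begin{definition}[{see \cite[Section 5.1]{mcr}}]
A noetherian domain $R$ with division ring of fractions $Q$ is a \emph{maximal
order} if $R$ is the only ring $S$ such that $R\subseteq S\subseteq Q$ and
$gSh\subseteq R$ for some nonzero $g,h\in Q$.
\end{definition}

We use the following three standard facts.

\begin{itemize}
\item[(A)] The algebra $\oqm{mn}$ is noetherian, and the monomials in the
$x_{ij}$ with factors in lexicographic order form a $K$-basis
\cite[Chapters I.1 and I.2]{bg}.

\item[(B)] For $1\le t\le\min(m,n)$ there is an algebra homomorphism
$\mu:\oqm{mn}\to\oqm{mt}\otimes\oqm{tn}$ such that
\[
\mu([I\mid J])=\sum_{L\subseteq\{1,\dots,t\},\ |L|=|I|}[I\mid L]\otimes[L\mid J].
\]
For $m=n=t$ this is the comultiplication \cite[Section 4.1]{pw}. In general,
comultiply in a square quantum matrix algebra containing $\oqm{mn}$. Then set to
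zero the generators outside the top left $m\times t$ block in the first tensor
factor, and outside the top left $t\times n$ block in the second.

\item[(C)] The chains $\alpha_1\le_\st\dots\le_\st\alpha_r$ in $\Pi$ whose sizes
add up to a given integer $\ell$ are as numerous as the monomials of degree
$\ell$ in $mn$ commuting variables. This is the Robinson--Schensted--Knuth
correspondence \cite{knuth}, since the row and column sets of a chain are the
columns of a pair of semistandard tableaux of the same shape.
\end{itemize}

\section{Leading exponents of quantum minors}\label{sec-leading}

Fix $\gamma=[a_1,\dots,a_t\mid b_1,\dots,b_t]\in\Pi$, with both sets of indices
increasing. The algebra $P=\oqm{mt}\otimes\oqm{tn}$ is generated by the
\emph{letters} $y_{ik}=x_{ik}\otimes1$ and $z_{kj}=1\otimes x_{kj}$. List them
as $\xi_1,\dots,\xi_d$, taking first the $y_{ik}$ in lexicographic order and
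then the $z_{kj}$ in lexicographic order. By (A), the \emph{ordered monomials}
$\xi^e=\xi_1^{e_1}\cdots\xi_d^{e_d}$, for $e\in\N^d$, form a basis of $P$.

For $e,f\in\Z^d$, write $f<e$ if the first nonzero coordinate of $e-f$ is
positive. This total order is compatible with addition, and it well-orders
$\N^d$.

Call $y_{ik}$ \emph{forbidden} if $i<a_k$, and call $z_{kj}$ \emph{forbidden} if
$j<b_k$. We shall set the forbidden letters to zero. The next lemma is the usual
reordering argument for quantum matrices, with these letters taken into account.

\begin{lemma}\label{lem-reorder}
Let $W$ be a word in which each letter $\xi_r$ occurs $e_r$ times. Then
\[
W=c\,\xi^e+\sum_{f<e}c_f\,\xi^f,\qquad c,c_f\in K,\quad c\ne0.
\]
If $W$ contains a forbidden letter, then so does every ordered monomial that
occurs on the right.
\end{lemma}

\begin{proof}
We use induction on $e$ and, for fixed $e$, on the number of inversions in $W$.
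If $W$ is not ordered, it has two adjacent letters $\xi_s\xi_r$ with $r<s$.
These commute up to a nonzero scalar, except in the cases
\begin{align*}
y_{i'k'}y_{ik}&=y_{ik}y_{i'k'}-(q-q^{-1})y_{ik'}y_{i'k} &&(i<i',\ k<k'),\\
z_{k'j'}z_{kj}&=z_{kj}z_{k'j'}-(q-q^{-1})z_{kj'}z_{k'j} &&(k<k',\ j<j').
\end{align*}
Exchanging the two letters keeps $e$ and removes an inversion. In the extra
term, both letters come after $\xi_r$ in the list, so the resulting word has a
smaller exponent vector than $W$. Finally, if $y_{ik}$ or $y_{i'k'}$ is
forbidden then $i<a_{k'}$, so $y_{ik'}$ is forbidden. Likewise, if $z_{kj}$ or
$z_{k'j'}$ is forbidden then $j<b_{k'}$, so $z_{k'j}$ is forbidden. Both
assertions follow by induction.
\end{proof}

By the second assertion, the ordered monomials that contain a forbidden letter
span a two-sided ideal of $P$. Let $E$ be the factor algebra. The remaining
ordered monomials form a basis of $E$. For nonzero $g\in E$, the \emph{leading
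exponent} $v(g)\in\N^d$ is the largest $e$ such that $\xi^e$ occurs in $g$. The
first assertion of the lemma shows that $E$ is a domain and that
\begin{equation}\label{eq-add}
v(gh)=v(g)+v(h)\qquad\text{for nonzero } g,h\in E.
\end{equation}
Let $\phi:\oqm{mn}\to E$ be the composite of $\mu$ with the factor map. For
$\alpha=[i_1,\dots,i_s\mid j_1,\dots,j_s]$ with $s\le t$, let
$\varepsilon(\alpha)\in\N^d$ be the exponent vector of
\[
y_{i_11}\,y_{i_22}\cdots y_{i_ss}\;z_{1j_1}\,z_{2j_2}\cdots z_{sj_s}.
\]

\begin{lemma}\label{lem-minor}
Let $\alpha\in\Pi$. If $\alpha\ge_\st\gamma$, then $\phi(\alpha)\neq0$ and
$v(\phi(\alpha))=\varepsilon(\alpha)$. Otherwise, $\phi(\alpha)=0$.
\end{lemma}

\begin{proof}
Write $\alpha=[i_1,\dots,i_s\mid j_1,\dots,j_s]$. By (B),
\[
\mu(\alpha)=\sum_{1\le l_1<\dots<l_s\le t}\ \sum_{\sigma,\tau\in S_s}
(-q)^{l(\sigma)+l(\tau)}\,
y_{i_1l_{\sigma(1)}}\cdots y_{i_sl_{\sigma(s)}}\;
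z_{l_1j_{\tau(1)}}\cdots z_{l_sj_{\tau(s)}}.
\]
If $s>t$, then $\alpha\not\ge_\st\gamma$ and the sum is empty. Suppose that
$s\le t$. The monomials in the sum are ordered and pairwise distinct. The
largest is found by making $l_{\sigma(1)},\dots,l_{\sigma(s)}$, and then
$\tau(1),\dots,\tau(s)$, successively as small as possible, so it is
$\xi^{\varepsilon(\alpha)}$. When $\alpha\ge_\st\gamma$ this monomial has no
forbidden letter, which proves the first claim.

If $\alpha\not\ge_\st\gamma$, then $i_k<a_k$ or $j_k<b_k$ for some $k\le s$.
Suppose that $i_k<a_k$. In each monomial of the sum, the $y$'s from rows
$i_1,\dots,i_k$ lie in $k$ distinct columns. One of them is therefore a letter
$y_{il}$ with $i\le i_k$ and $l\ge k$. It is forbidden, as
$i\le i_k<a_k\le a_l$. If $j_k<b_k$, the same argument applies to the $z$'s from
columns $j_1,\dots,j_k$. In both cases $\phi(\alpha)=0$.
\end{proof}

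\begin{example}\label{ex}
Take $m=n=3$ and $\gamma=[13\mid12]$. The forbidden letters are $y_{12}$,
$y_{22}$ and $z_{21}$, and
\[
\big(\phi(x_{ij})\big)=
\begin{pmatrix}y_{11}&0\\y_{21}&0\\y_{31}&y_{32}\end{pmatrix}
\begin{pmatrix}z_{11}&z_{12}&z_{13}\\0&z_{22}&z_{23}\end{pmatrix}.
\]
For instance, $\phi(x_{33})=y_{31}z_{13}+y_{32}z_{23}$ has leading monomial
$y_{31}z_{13}$, while $\phi([23\mid13])=y_{21}y_{32}z_{11}z_{23}$ and
$\phi([12\mid13])=0$.
\end{example}

\section{Leading exponents of standard monomials}\label{sec-standard}

By \eqref{eq-add} and Lemma \ref{lem-minor}, a chain
$\gamma\le_\st\alpha_1\le_\st\dots\le_\st\alpha_r$ satisfies
\begin{equation}\label{eq-chain}
v(\phi(\alpha_1\cdots\alpha_r))=\varepsilon(\alpha_1)+\dots+\varepsilon(\alpha_r).
\end{equation}
We now describe these sums by linear conditions of Gelfand--Tsetlin type. Write
an element of $\Z^d$ as $(u,w)$, where $u_{ik}$ and $w_{kj}$ are the coordinates
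belonging to $y_{ik}$ and $z_{kj}$.

\begin{definition}\label{def-cone}
Let $\Gamma$ be the set of $(u,w)\in\Z^d$ such that:
\begin{itemize}
\item[(i)] all coordinates are nonnegative, and those belonging to forbidden
letters are zero;
\item[(ii)] $\sum_iu_{ik}=\sum_jw_{kj}$ for $1\le k\le t$;
\item[(iii)] $\sum_{i\le\nu}u_{i,k+1}\le\sum_{i<\nu}u_{ik}$ and
$\sum_{j\le\nu}w_{k+1,j}\le\sum_{j<\nu}w_{kj}$, for $1\le k<t$ and all
$\nu\ge1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem-cone}
The map $(\alpha_1,\dots,\alpha_r)\mapsto\sum_p\varepsilon(\alpha_p)$ is a
bijection from the set of chains
$\gamma\le_\st\alpha_1\le_\st\dots\le_\st\alpha_r$, with $r\ge0$, onto $\Gamma$.
\end{lemma}

\begin{proof}
Given such a chain, form two left-justified arrays whose $p$th rows list the row
indices and the column indices of $\alpha_p$, respectively. By the definition of
$\le_\st$, this identifies the chains with the pairs of arrays such that:
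\begin{itemize}
\item[(a)] each array consists of $t$ weakly increasing columns, possibly empty
and aligned at the top, and the $k$th column has its entries in
$\{a_k,\dots,m\}$ for the first array and in $\{b_k,\dots,n\}$ for the second;
\item[(b)] corresponding columns of the two arrays have equal length;
\item[(c)] each entry outside the first column has a strictly smaller entry
immediately to its left.
\end{itemize}
If $\sum_p\varepsilon(\alpha_p)=(u,w)$, then $u_{ik}$ counts the entries $i$ in
the $k$th column of the first array, and $w_{kj}$ counts the entries $j$ in the
$k$th column of the second. A weakly increasing column is determined by these
counts. So counting entries is a bijection from the pairs satisfying (a) to the
vectors satisfying (i), and it turns (b) into (ii).

In the first array, the $p$th entry of column $k+1$ exists and is at most $\nu$
exactly when $p\le\sum_{i\le\nu}u_{i,k+1}$. The $p$th entry of column $k$ exists
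and is less than $\nu$ exactly when $p\le\sum_{i<\nu}u_{ik}$. Condition (c) says
that the former always implies the latter. The second array is treated in the
same way, and so (c) is equivalent to (iii).
\end{proof}

The following consequence is well known, see \cite{gl,lr-qasl}. We include its
proof to show that no quantum straightening law is needed.

\begin{corollary}\label{cor-basis}
The standard monomials form a $K$-basis of $\oqm{mn}$.
\end{corollary}

\begin{proof}
Apply the results above with $t=\min(m,n)$ and
$\gamma=[1,\dots,t\mid1,\dots,t]$, the least element of $\Pi$. By
\eqref{eq-chain} and Lemma \ref{lem-cone}, the standard monomials of distinct
chains have images in $E$ with distinct leading exponents. Hence they are
linearly independent. By (A) and (C), their number in each degree is the
dimension of $\oqm{mn}$ in that degree.
\end{proof}

\section{The ring $\oqm{mn}_\gamma$ is a maximal order}

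Let $\gamma\in\Pi$ again be arbitrary, and put $R=\oqm{mn}_\gamma$. By Lemma
\ref{lem-minor}, $\phi$ vanishes on $I_\gamma$, so it induces a homomorphism
$R\to E$.

\begin{proposition}\label{prop-embed}
The homomorphism $R\to E$ is injective, and the leading exponents of the nonzero
elements of its image are exactly the elements of $\Gamma$. In particular, $R$
is a noetherian domain.
\end{proposition}

\begin{proof}
A standard monomial with a factor $\alpha\not\ge_\st\gamma$ lies in $I_\gamma$.
By Corollary \ref{cor-basis}, $R$ is therefore spanned by the standard monomials
whose factors are all $\ge_\st\gamma$. By \eqref{eq-chain} and Lemma
\ref{lem-cone}, the leading exponents of their images in $E$ run through
$\Gamma$ without repetition. So any nontrivial linear combination of them has a
nonzero image, whose leading exponent is the largest of those involved. This
proves the first sentence. The second follows because $E$ is a domain and
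$\oqm{mn}$ is noetherian.
\end{proof}

We identify $R$ with its image in $E$, and write $Q$ for the division ring of
fractions of $R$. By \eqref{eq-add}, $v$ extends from $R\setminus\{0\}$ to a
group homomorphism
\[
v:Q\setminus\{0\}\longrightarrow\Z^d,\qquad v(rs^{-1})=v(r)-v(s).
\]
Indeed, any two nonzero fractions can be written with a common denominator by
replacing expressions $rs^{-1}$ with $(rs')(ss')^{-1}$. Such a replacement does
not change $v(r)-v(s)$, so $v$ is well defined. The Ore condition also lets us
write any two nonzero elements of $Q$ as $r_1r_2^{-1}$ and $r_2r_3^{-1}$, which
shows that $v$ takes products to sums.

\begin{theorem}\label{thm-main}
For every field $K$, every nonzero $q\in K$ and every $\gamma\in\Pi$, the ring
$\oqm{mn}_\gamma$ is a maximal order in its division ring of fractions.
\end{theorem}

\begin{proof}
Let $S$ be a ring with $R\subseteq S\subseteq Q$ and $gSh\subseteq R$, where
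$g,h\in Q$ are nonzero.

We first show that $v(x)\in\Gamma$ for each nonzero $x\in S$. For every
$\ell\ge1$, the element $gx^\ell h$ is a nonzero element of $R$, so
\[
v(gh)+\ell\,v(x)\in\Gamma
\]
by Proposition \ref{prop-embed}. The set $\Gamma$ is defined in $\Z^d$ by
inequalities $\psi\ge0$, where each $\psi$ is a linear form (count an equation
as two inequalities). For each of these forms,
$\psi(v(gh))+\ell\,\psi(v(x))\ge0$ for all $\ell\ge1$, which forces
$\psi(v(x))\ge0$. Thus $v(x)\in\Gamma$.

Suppose that $S\ne R$. As $\Gamma\subseteq\N^d$ is well-ordered, we can choose
$x\in S\setminus R$ with $v(x)$ least. By Proposition \ref{prop-embed}, there is
a nonzero $r\in R$ with $v(r)=v(x)$. The elements $gxh$ and $grh$ lie in $R$ and
have the same leading exponent. Choose $\lambda\in K$ so that their leading
terms cancel in $gxh-\lambda\,grh=g(x-\lambda r)h$. The element $x-\lambda r$
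lies in $S\setminus R$, and in particular it is nonzero. Hence
$v(g(x-\lambda r)h)<v(gxh)$, that is, $v(x-\lambda r)<v(x)$. This contradicts
the choice of $x$, and so $S=R$.
\end{proof}

\begin{remark}
Theorem \ref{thm-main} is the main theorem of \cite{lr-gen}. Proposition
\ref{prop-embed} also recovers the fact that $\oqm{mn}_\gamma$ is a domain
\cite[Proposition 4.3]{lr-qsch}, and its proof recovers the standard monomial
basis of this ring \cite{lr-qasl}. The cone $\Gamma$ depends on neither $K$ nor
$q$, and the only coefficients that have to be nonzero in Lemmas
\ref{lem-reorder} and \ref{lem-minor} are powers of $q$. This is why roots of
unity and fields of positive characteristic need no separate treatment.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bg} K. A. Brown and K. R. Goodearl, \emph{Lectures on algebraic quantum
groups}, Birkh\"auser, Basel, 2002.

\bibitem{brw} W. Bruns, T. R\"omer and A. Wiebe, Initial algebras of
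determinantal rings, Cohen--Macaulay and Ulrich ideals, \emph{Michigan Math. J.}
53 (2005), 71--81; arXiv:math/0308066.

\bibitem{bv} W. Bruns and U. Vetter, \emph{Determinantal rings}, Lecture Notes
in Mathematics 1327, Springer, Berlin, 1988.

\bibitem{gl} K. R. Goodearl and T. H. Lenagan, Quantum determinantal ideals,
\emph{Duke Math. J.} 103 (2000), 165--190.

\bibitem{knuth} D. E. Knuth, Permutations, matrices, and generalized Young
tableaux, \emph{Pacific J. Math.} 34 (1970), 709--727.

\bibitem{lr-max} T. H. Lenagan and L. Rigal, The maximal order property for
quantum determinantal rings, \emph{Proc. Edinburgh Math. Soc.} 46 (2003),
513--529.

\bibitem{lr-qasl} T. H. Lenagan and L. Rigal, Quantum graded algebras with a
straightening law and the AS-Cohen--Macaulay property for quantum determinantal
rings and quantum grassmannians, \emph{J. Algebra} 301 (2006), 670--702.

\bibitem{lr-qsch} T. H. Lenagan and L. Rigal, Quantum analogues of Schubert
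varieties in the grassmannian, \emph{Glasgow Math. J.} 50 (2008), 55--70.

\bibitem{lr-gen} T. H. Lenagan and L. Rigal, Generalised quantum determinantal
rings are maximal orders, arXiv:2002.10293.

\bibitem{mcr} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian
rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., Providence, 2001.

\bibitem{miy} M. Miyazaki, Doset Hibi rings with an application to invariant
theory, arXiv:0901.1052.

\bibitem{pw} B. Parshall and J.-P. Wang, Quantum linear groups, \emph{Mem. Amer.
Math. Soc.} 89 (1991), no.~439.

\bibitem{rz-rich} L. Rigal and P. Zadunaisky, Quantum analogues of Richardson
varieties in the grassmannian and their toric degeneration, arXiv:1107.1396.

\bibitem{rz-twist} L. Rigal and P. Zadunaisky, Twisted semigroup algebras,
arXiv:1406.2985.

\bibitem{rz-flag} L. Rigal and P. Zadunaisky, Quantum toric degeneration of
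quantum flag and Schubert varieties, arXiv:1902.07675.

\end{thebibliography}

\end{document}
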